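\documentclass[a4,preprint]{iopart}
\usepackage{iopams}
\newtheorem{teor}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lema}{Lemma}
\newcommand{\av}[1]{\mathbb{E}[#1]}

\begin{document}

\title[]{Optimal separability conditions in terms of the extreme eigenvalues of a bipartite state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the best possible sufficient condition for separability in terms of the two smallest eigenvalues of a bipartite state, and in terms of the two largest. We also find the best homogeneous conditions in terms of three extreme eigenvalues. These results hold in all finite dimensions. The two-qubit inequality of Gabach Cl\'ement and Raggio is extended to every system with a factor of dimension at most six.
\end{abstract}

Let $\rho$ be a density operator on $\mathbb{C}^m\otimes\mathbb{C}^n$, with $2\le m\le n$ and $d=mn$, and let $\lambda_1\ge\cdots\ge\lambda_d$ be its eigenvalues. We look for inequalities between these numbers which force $\rho$ to be separable, that is, a mixture of product states. Separable states have positive partial transpose (PPT), so a non-PPT state shows that a given inequality cannot be relaxed.

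\begin{teor}
Each of the following conditions implies that $\rho$ is separable:
\begin{itemize}
\item[(a)] $\lambda_d+2\sqrt{\lambda_d\lambda_{d-1}}+(d-1)\lambda_{d-1}\ge1$;
\item[(b)] $(\lambda_1+\lambda_2)^2+4(d-2)\lambda_2^2\le4\lambda_2$;
\item[(c)] $(m-1)\delta^2+2(m-2)\lambda_d\,\delta\le4\lambda_d\lambda_{d-1}$, where $\delta=\lambda_1-\lambda_{d-1}$;
\item[(d)] $\lambda_1\le3\lambda_d$ and $2(m-2)\delta^2\le(3\lambda_d-\lambda_1)(2\lambda_d-(m-3)\delta)$, where $\delta=\lambda_2-\lambda_d$.
\end{itemize}
The conditions are optimal. If (a) or (b) fails, some non-PPT state shares with $\rho$ the two eigenvalues involved. If (c) fails, or if (d) fails and $m\ge3$, some non-PPT state shares with $\rho$ the ratios of the three eigenvalues involved.
\end{teor}

A spectrum is called absolutely separable (absolutely PPT) if all states with that spectrum are separable (PPT). The proof shows that the two notions agree on the three families
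\[
(a,b,\dots,b,c),\qquad
(\underbrace{a,\dots,a}_{k},b,\dots,b,c),\qquad
(a,\underbrace{b,\dots,b}_{k-1},c,\dots,c),
\]
where $a\ge b\ge c$ and $k=m(m-1)/2$ (with $m\ge3$ in the last family). Our second result is linear in the spectrum.

\begin{teor}
Let $m\le6$, with $n$ arbitrary. If
\[ 3\lambda_d+\sqrt2\,\lambda_{d-1}+(d-1-\sqrt2)\lambda_{d-2}\ge1, \]
then $\rho$ is separable.
\end{teor}

For $d=4$ this is the main result of Gabach Cl\'ement and Raggio \cite{GR}, namely $3\lambda_1+\sqrt2\lambda_2+(3-\sqrt2)\lambda_3\le2$. Their condition for general $d$ is $3\lambda_d+(d-1)\lambda_{d-1}\ge1$ (see also \cite{Ra,Ab}), and (a) is its optimal form.\\

We first place these statements among the known results. Absolutely PPT spectra were characterized by Hildebrand \cite{Hi}. For $m=2$ they are absolutely separable, as shown by Verstraete, Audenaert and De Moor for two qubits \cite{Ve} and by Johnston for all $n$ \cite{Jo}. The new content of our theorems is therefore the case $m\ge3$. There the equality of the two classes is open, although absolutely PPT states are known to have Schmidt number at most two \cite{RDJ}. Absolutely PPT spectra with two or three distinct eigenvalues are studied in \cite{SC,WCS,Tr}.

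For $m\ge3$, the sufficient conditions for separability known to us are the following, together with their convex hulls \cite{Ab}:
\begin{itemize}
\item $\mathrm{tr}\rho^2\le1/(d-1)$, due to Gurvits and Barnum \cite{GB};
\item $\lambda_d\ge1/(d+2)$, due to Vidal and Tarrach \cite{VT};
\item $\lambda_1/\lambda_d\le(m+1)/(m-1)$, due to Kondra \emph{et al} \cite{Ko};
\item $\sum_{j=1}^{m-1}\lambda_j\le2\lambda_d+\sum_{j=1}^{m-1}\lambda_{d-j}$, due to Tran \cite{Tr}.
\end{itemize}
The second implies (a), and the third implies (c).

Theorem 1 reaches beyond the convex hull of all four. The spectra proportional to
\[ y^\sigma=(1+2\sigma,1,\dots,1,\sigma^2),\qquad 0<\sigma<1, \]
satisfy (a) with equality. They violate each of the four conditions. For the first, note that $(d-1)\sum_i(y_i^\sigma)^2-(\sum_iy_i^\sigma)^2\ge2\sigma^2(1-\sigma)^2$; the other three are immediate. They are also extreme points of the set of absolutely PPT spectra,\footnote{For an absolutely PPT vector $y$, ordered or not, and distinct $i,j\notin\{1,d\}$, the form $y_dx_1^2+y_ix_2^2-(y_1-y_j)x_1x_2$ is nonnegative, as one sees from the operators $W_x$ below. For $y^\sigma$ it vanishes at $(1,\sigma)$, hence it does so for every term $y$ of a convex decomposition of $y^\sigma$. This forces $y_d=\sigma^2y_i$ and $y_1-y_j=2\sigma y_i$, so $y$ is proportional to $y^\sigma$.} so they are not mixtures of spectra satisfying those conditions. We thus obtain, in every dimension, a whole curve of extreme absolutely PPT spectra that are absolutely separable. We do not settle the general problem, and we have no proof of Theorem 2 for $m>6$.\\

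The proofs use duality. Call a Hermitian operator $W$ a \emph{witness} if $\mathrm{tr}W=1$ and its expectation in every product vector is nonnegative. A state $\rho$ is separable iff $\mathrm{tr}(\rho W)\ge0$ for all witnesses \cite{Ho}. We write $\mu$ for the largest eigenvalue of $W$, and $\nu=\max\{0,-\lambda_{\min}(W)\}$. The sum of the moduli of the negative eigenvalues is $N=(\|W\|_1-1)/2$.

For a unit vector $x\in\mathbb{R}^m$ with nonnegative entries, let $W_x$ be the partial transpose of the projection onto $\sum_ix_i|ii\rangle$. This witness has the eigenvalue $x_i^2$ on $|ii\rangle$, the eigenvalues $\pm x_ix_j$ on $|ij\rangle\pm|ji\rangle$, and no other nonzero eigenvalues. If $\mathrm{tr}(\rho W_x)<0$, then $\rho$ is not PPT.

An orthonormal basis $e_1,\dots,e_m$ of the first factor splits a witness into $n\times n$ blocks $W_{ij}$, with $W_{ii}\ge0$. We call $x_i=(\mathrm{tr}W_{ii})^{1/2}$ the \emph{weights} of the basis; they satisfy $\sum_ix_i^2=1$. As in Johnston's work \cite{Jo}, the main point will be to choose this basis well. We need two lemmas. The first is a form of the trace-norm contractivity of positive maps \cite{RD}. The second uses phase averaging, as in \cite{VT}.

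\begin{lema}
In every basis, $\|W_{ij}\|_1\le x_ix_j$. Hence $\|W\|_1\le(\sum_ix_i)^2\le m$ and $\mu\le\|W\|_2\le1$.
\end{lema}
\emph{Proof.} Choose a unitary $U$ with $\mathrm{tr}(UW_{ij})=\|W_{ij}\|_1$, and an orthonormal eigenbasis $f_k$ of $U$. For each $k$ the matrix $(\langle f_k,W_{ij}f_k\rangle)_{ij}$ is positive semidefinite. Therefore
\[ \|W_{ij}\|_1\le\sum_k\langle f_k,W_{ii}f_k\rangle^{1/2}\langle f_k,W_{jj}f_k\rangle^{1/2}\le x_ix_j.\qquad\square \]

\begin{lema}
There is a basis with $\nu\le x_1x_2$; in particular $\nu\le1/2$. Moreover, in every basis and for all $y_1,\dots,y_m\in\mathbb{C}^n$,
\begin{equation}
-\sum_{i,j}\langle y_i,W_{ij}y_j\rangle\le\frac12\Big(\sum_ix_i\|y_i\|\Big)^2.\label{filt}
\end{equation}
\end{lema}
\emph{Proof.} Let $\chi=\sum_it_ie_i\otimes f_i$ be the Schmidt decomposition of a unit eigenvector for the least eigenvalue. Label it so that $x_1\ge x_2\ge\cdots$. For $\gamma_i>0$, average the expectation of $W$ in
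\[ \Big(\sum_iz_it_i\gamma_i^{-1/2}e_i\Big)\otimes\Big(\sum_j\bar z_j\gamma_j^{1/2}f_j\Big) \]
over independent uniform phases $z_i$. This gives
\[ -\langle\chi,W\chi\rangle\le\sum_{i\ne j}t_i^2\,\frac{\gamma_j}{\gamma_i}\,\langle f_j,W_{ii}f_j\rangle. \]
With $\gamma_1=\gamma\ge1$ and all other $\gamma_i=1$, the right side is at most $\max\{x_1^2/\gamma,\gamma x_2^2\}$. The infimum of this over $\gamma$ is $x_1x_2$.

For (\ref{filt}), let $g_i>0$. The operator with blocks $g_ig_jW_{ij}$ is a multiple of a witness. Applying $\nu\le1/2$ to it bounds the left side of (\ref{filt}) by $\frac12(\sum_ig_i^2x_i^2)(\sum_i\|y_i\|^2/g_i^2)$. Now take the infimum over the $g_i$. $\square$\\

The separate bounds on $\mu$, $\nu$ and $N$ contained in these lemmas are known \cite{VT,SWZ,Ko,SC2}, and the spectra of two-qubit witnesses are completely described in \cite{JP}. What we need are joint bounds. The next result says that, for each pair of these three quantities, no witness does better than the $W_x$.

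\begin{propo}
Let $W$ be a witness. Below, $x$ denotes a nonnegative unit vector in $\mathbb{R}^m$.
\begin{itemize}
\item[(i)] $(1-\sigma^2)\mu+2\sigma\nu\le1$ for $0\le\sigma\le1$. In particular, $\nu^2\le\mu(1-\mu)$ when $\mu\ge1/2$.
\item[(ii)] There is an $x$ with $x_2=\cdots=x_m$, $\mu\le x_1^2$ and $N\le\sum_{i<j}x_ix_j$.
\item[(iii)] There is an $x$ with $\nu\le x_1x_2$ and $N\le\sum_{i<j}x_ix_j$.
\item[(iv)] If $m\le6$, then $\mathrm{tr}(QW)\le(1+\sqrt2)/2$ for every orthoprojection $Q$ of rank two.
\end{itemize}
\end{propo}

Part (iii) follows by applying Lemma 1 in the basis given by Lemma 2. Parts (i), (ii) and (iv) are proved in the appendices. We now deduce the theorems.\\

\emph{Conditions (a) and (b).} For (a) put $c=\lambda_{d-1}$ and $l=\lambda_d$. For (b) put $c=\lambda_2$ and $l=1-\lambda_1-(d-2)\lambda_2$. In both cases $\rho=c\mathbf1-Y_1+Y_2$, where $Y_1,Y_2\ge0$ have traces $c-l$ and $h=1-l-(d-1)c$. In both cases the condition says that $c>0$, $l\ge0$ and $h\le2\sqrt{cl}$. With $\sigma=\sqrt{l/c}$, part (i) gives
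\[ \mathrm{tr}(\rho W)\ge c-(c-l)\mu-h\nu\ge c\,[1-(1-\sigma^2)\mu-2\sigma\nu]\ge0. \]

Suppose the condition fails and $l\ge0$. Take the state with eigenvalue $l$ on $|11\rangle$, eigenvalue $c+h$ on $|12\rangle-|21\rangle$, and $c$ elsewhere. For $x=(x_1,x_2,0,\dots,0)$ its pairing with $W_x$ is $lx_1^2+cx_2^2-hx_1x_2$, which is negative for a suitable $x$.

The case $l<0$ occurs only for (b). There we put $0$ on $|11\rangle$, $\lambda_1$ on $|12\rangle-|21\rangle$, $\lambda_2$ on $|22\rangle$, and $c'=(1-\lambda_1-\lambda_2)/(d-3)<\lambda_2$ elsewhere. The pairing $\lambda_2x_2^2-(\lambda_1-c')x_1x_2$ is negative for small $x_2>0$.

\emph{Condition (c).} Raising $\lambda_d$ to $\lambda_{d-1}$ turns $\rho$ into an operator with spectrum in $[\lambda_{d-1},\lambda_1]$. Hence
\[ \mathrm{tr}(\rho W)\ge\lambda_{d-1}-\delta N-(\lambda_{d-1}-\lambda_d)\mu. \]
Take $x$ from part (ii), and put $X=x_1$ and $Y=\sqrt{m-1}\,x_2$. Then
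\[ \mathrm{tr}(\rho W)\ge\lambda_dX^2-\sqrt{m-1}\,\delta XY+\Big(\lambda_{d-1}-\frac{m-2}{2}\delta\Big)Y^2. \]
This form is nonnegative for all $X,Y\ge0$ exactly when (c) holds. It equals the pairing of $W_x$ with the operator having eigenvalue $\lambda_1$ on all $|ij\rangle-|ji\rangle$, $\lambda_d$ on $|11\rangle$, and $\lambda_{d-1}$ elsewhere. This proves optimality.

\emph{Condition (d).} In the same way, $\mathrm{tr}(\rho W)\ge\lambda_d-\delta N-(\lambda_1-\lambda_2)\nu$. Take $x$ from part (iii), and put $X^2=x_1^2+x_2^2$ and $Y^2=\sum_{i\ge3}x_i^2$. The Cauchy--Schwarz inequality gives
\[ 2\,\mathrm{tr}(\rho W)\ge(3\lambda_d-\lambda_1)X^2-2\sqrt{2(m-2)}\,\delta XY+(2\lambda_d-(m-3)\delta)Y^2. \]
This form is nonnegative for all $X,Y\ge0$ exactly when (d) holds. For $m\ge3$, take $x_1=x_2$ and $x_3=\cdots=x_m$. The form is then twice the pairing of $W_x$ with the operator having eigenvalue $\lambda_1$ on $|12\rangle-|21\rangle$, $\lambda_2$ on the other $|ij\rangle-|ji\rangle$, and $\lambda_d$ elsewhere. This completes the proof of Theorem 1.\\

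For Theorem 2 we use the gap representation of \cite{Ra,GR}. Let $P$ and $Q$ project onto eigenvectors for the last one and the last two eigenvalues of $\rho$. Then
\[ \rho=\lambda_d\mathbf1+(\lambda_{d-1}-\lambda_d)(\mathbf1-P)+(\lambda_{d-2}-\lambda_{d-1})(\mathbf1-Q)+Y, \]
where $Y\ge0$ and $\mathrm{tr}Y=1-\lambda_d-\lambda_{d-1}-(d-2)\lambda_{d-2}$. From $\mu\le1$, $\nu\le1/2$ and part (iv) we get
\[ 2\,\mathrm{tr}(\rho W)\ge2\lambda_d-(\sqrt2-1)(\lambda_{d-2}-\lambda_{d-1})-\mathrm{tr}Y. \]
The right side equals $3\lambda_d+\sqrt2\lambda_{d-1}+(d-1-\sqrt2)\lambda_{d-2}-1$, and the theorem follows.

The constant in (iv) is attained by $W_x$ with $x=(\cos\frac\pi8,\sin\frac\pi8,0,\dots,0)$. So for $m\le6$ we have also computed the minimal modulus of separability of the normalized projections of rank $d-2$. In the notation of \cite{GR},
\[ 1/\widehat\ell_{d-2}=1+\frac{(\sqrt2-1)\,d}{2(d-2)}. \]
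For two qubits this is their value $\widehat\ell_2=1/\sqrt2$.

\appendix

\section{The largest and the smallest eigenvalue of a witness}

Two facts about diagonals will be used. First, two traceless Hermitian matrices have zero diagonal in a common orthonormal basis \cite{Fi}. Second, the joint numerical range of three Hermitian matrices of size at least three is convex \cite{AP}. If the three are traceless, some unit vector therefore has zero expectation for all of them. Passing repeatedly to orthogonal complements, and using the first fact in the last two dimensions, we obtain a basis in which all diagonal entries vanish except the first two of the third matrix.

By Lemma 1 the witnesses form a compact set. Let $\Lambda$ be the maximum of $(1-\sigma^2)\mu+2\sigma\nu$ over all witnesses and all $\sigma\in[0,1]$. Suppose $\Lambda>1$, and fix a maximizing pair $(W,\sigma)$. Since $\mu\le1$ and $\nu\le1/2$, we have $0<\sigma<1$ and $\nu>0$.

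Let $\phi$ and $\chi$ be unit eigenvectors of $W$ for $\mu$ and $-\nu$. Write
\[ \phi=\sum_is_i\,e_i\otimes\phi_i,\qquad\chi=\sum_it_i\,e_i\otimes\chi_i, \]
with $s_i,t_i\ge0$ and unit vectors $\phi_i,\chi_i$. The numbers $s_it_i\langle\phi_i,\chi_i\rangle$ and $s_i^2-t_i^2$ are the diagonal entries of traceless matrices. We may therefore choose the basis so that
\[ \phi_i\perp\chi_i\ \ \mbox{for all }i,\qquad s_i=t_i\ \ \mbox{for }i\ge3,\qquad s_2\ge t_2. \]
Bases with the first of these properties were introduced by Walgate \emph{et al} \cite{Wa} for local state discrimination.

Define real symmetric matrices $a$ and $b$ by
\[ x_ix_ja_{ij}=-\mathrm{Re}\langle\chi_i,W_{ij}\chi_j\rangle,\qquad x_ix_jb_{ij}=\mathrm{Re}\langle\phi_i,W_{ij}\phi_j\rangle, \]
setting an entry to zero when $x_ix_j=0$. Lemma 1 and $\phi_i\perp\chi_i$ give
\begin{equation}|a_{ij}|+|b_{ij}|\le1.\label{budget}\end{equation}
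Also $a_{ii}\le0$, because $W_{ii}\ge0$.\\

\emph{Case 1: $\sigma\le\sqrt2-1$.} Put $k=1-\sigma^2$, so that $2\sigma\le k$. We have
\[ \Lambda=\sum_{i,j}x_ix_j\,(k\,s_is_jb_{ij}+2\sigma\,t_it_ja_{ij}). \]
The bracket is at most $ks_is_j$ when $i,j\ge2$, and also when $i=j=1$. For $i=1<j$ it is at most $(k^2s_1^2s_j^2+4\sigma^2t_1^2t_j^2)^{1/2}$. Since $t_1^2(1-t_1^2)\le1/4$, Cauchy--Schwarz bounds $\Lambda$ by the largest eigenvalue of
\[ \left(\begin{array}{cc}ks_1^2&c\\c&k(1-s_1^2)\end{array}\right),\qquad c^2=k^2s_1^2(1-s_1^2)+\sigma^2. \]
This matrix has trace $1-\sigma^2$ and determinant $-\sigma^2$. Its largest eigenvalue is $1$, a contradiction.\\

\emph{Case 2: $\sigma>\sqrt2-1$.} Put
\[ p=\frac1{1+\sigma^2},\qquad r=\frac{1-\sigma}{1+\sigma}. \]
Stationarity in $\sigma$ gives $\nu=\sigma\mu$ and $\Lambda=\mu/p$. Thus $\mu>p$ and $\nu>\sigma p$.

Next we vary $W$. For $g_i>0$, test the operator with blocks $g_ig_jW_{ij}$ on the vectors $\sum_ig_i^{-1}s_ie_i\otimes\phi_i$ and $\sum_ig_i^{-1}t_ie_i\otimes\chi_i$. Maximality of $\Lambda$ gives
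\[ \frac{(1-\sigma^2)\mu}{\sum_is_i^2/g_i^2}+\frac{2\sigma\nu}{\sum_it_i^2/g_i^2}\le\Lambda\sum_ig_i^2x_i^2, \]
with equality when all $g_i=1$. Differentiating at that point, we find
\[ (1-\sigma^2)p\,s_i^2+2\sigma^2p\,t_i^2=x_i^2. \]

Discard the indices with $x_i=0$, for which $s_i=t_i=0$. Regard the $x_i^2$ as probabilities, with expectation $\mathbb{E}$. Let $a$ act on functions by $(au)_i=\sum_jx_j^2a_{ij}u_j$, and likewise for $b$ and for the matrix $|a|=(|a_{ij}|)$. The functions $S_i=s_i/x_i$ and $T_i=t_i/x_i$ satisfy $\av{S^2}=\av{T^2}=1$ and
\begin{equation}(1-\sigma^2)p\,S^2+2\sigma^2p\,T^2=1.\label{stat}\end{equation}
The eigenvalue equations for $\phi$ and $\chi$ give $bS=\mu S$ and $aT=\nu T$. Inequality (\ref{filt}) with $y_i=x_iu_i\chi_i$ becomes
\begin{equation}\av{u\,au}\le\frac12\av{u}^2\qquad\mbox{for }u\ge0.\label{MS}\end{equation}
This has the form of the Motzkin--Straus inequality for triangle-free graphs \cite{MS}. We show that (\ref{budget})--(\ref{MS}) are incompatible with $\mu>p$ and $\nu>\sigma p$.

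Put $f=pS/\av{S}$, so that $\av{f}=p$. By (\ref{budget}), $pS\le bS\le\av{S}-|a|S$. That is,
\begin{equation}|a|f\le p(1-f).\label{f}\end{equation}
In particular $0\le f\le1$. The variance of $f$ is therefore $v\sigma^2p^2$ for some $v\in[0,1]$, because $p(1-p)=\sigma^2p^2$. From (\ref{f}),
\begin{equation}\av{f\,af}\ge-p\,\av{f(1-f)}=-\sigma^2p^3(1-v).\label{faf}\end{equation}

Let $\tau=\av{T}>0$ and $L=\av{fT}$. Again by (\ref{f}), $\nu L=\av{T\,af}\le p(\tau-L)$, so
\begin{equation}L\le\tau/(1+\sigma).\label{L}\end{equation}
The covariance of $f$ and $T$ is thus $L-p\tau\le-\sigma pr\tau$. Cauchy--Schwarz gives $r^2\tau^2\le v(1-\tau^2)$. Hence $v>0$ and
\begin{equation}\tau^2\le v/(v+r^2).\label{tau}\end{equation}

We shall apply (\ref{MS}) to $u=T-\kappa f$, with $\kappa=r\tau/p$. We first check that $u\ge0$. Since $S^2=f^2/\av{f^2}$ and $f\le1$, equation (\ref{stat}) gives
\[ 2\sigma^2p\,T^2\ge f^2\Big(1-\frac{1-\sigma^4}{1+v\sigma^2}\Big)\ge f^2\sigma^2p\,(v+\sigma^2). \]
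On the other hand, $(v+r^2)(v+\sigma^2)\ge v(r+\sigma)^2$ and $p(r+\sigma)=1/(1+\sigma)$. With (\ref{tau}) these give
\[ \kappa^2\le(1-\sigma)^2(v+\sigma^2)\le(v+\sigma^2)/2. \]
So $T\ge\kappa f$, as required.

Now $\av{u}=(1-r)\tau$, and (\ref{MS}) and (\ref{faf}) yield
\begin{equation}\nu(1-2\kappa L)\le\frac12(1-r)^2\tau^2+\sigma^2pr^2(1-v)\tau^2.\label{last}\end{equation}
We use the identities
\[ 1-r=\frac{2\sigma}{1+\sigma},\qquad\frac{1-r^2}2=\sigma p(1+r^2). \]
By (\ref{L}) we have $2\kappa L\le r(1-r)\tau^2/(\sigma p)$. Since $\tau^2\le1/(1+r^2)$ by (\ref{tau}), this is at most $1-\sigma<1$. We may therefore replace $\nu$ by $\sigma p$ in (\ref{last}), and the inequality becomes strict. The result is
\[ 1<\tau^2\,[1+r^2+\sigma r^2(1-v)]. \]
By (\ref{tau}) this implies $(1-v)(1-\sigma v)<0$, which is false.

Hence $\Lambda\le1$. For $\mu\ge1/2$, the choice $\sigma=\nu/\mu$ gives $\nu^2\le\mu(1-\mu)$. This proves (i).

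\section{The largest eigenvalue and the trace norm of a witness}

If $\mu<1/m$, part (ii) holds with all $x_i=1/\sqrt m$, by Lemma 1. If $\mu=1$, then $\|W\|_2\le1$ forces $W\ge0$, and $x=(1,0,\dots,0)$ works. Otherwise define $\theta\in(0,1]$ by $1/\mu=1+(m-1)\theta^2$. We shall prove
\begin{equation}\|W\|_1\le\mu\,(1+(m-1)\theta)^2,\label{goal}\end{equation}
which is (ii) with $x=\sqrt\mu\,(1,\theta,\dots,\theta)$.

Let $\phi$ be a unit eigenvector for $\mu$. By \cite{Fi}, there is a basis in which the partial traces of $W$ and of $|\phi\rangle\langle\phi|$ over the second factor both have constant diagonal. Then all weights equal $m^{-1/2}$, and $\phi=m^{-1/2}\sum_ie_i\otimes\phi_i$ with unit vectors $\phi_i$.

By Lemma 1, each $mW_{ij}$ is a convex combination of operators $|u\rangle\langle u'|$ with unit vectors $u,u'$. Let $\mathbb{E}$ denote the average over these combinations and over a uniformly chosen pair $(i,j)$. Put
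\[ P=|\langle\phi_i,u\rangle|,\quad P'=|\langle\phi_j,u'\rangle|,\quad z=PP',\quad\Delta=(P-P')^2/2. \]
Then $\mu=\langle\phi,W\phi\rangle\le\av{z}$.

Consider the rank-$m$ projection $\Pi=\sum_i|e_i\otimes\phi_i\rangle\langle e_i\otimes\phi_i|$. Put $F=\Pi^\perp+\theta\Pi$ and $\epsilon=1-\theta^2$. We decompose
\[ W=FWF+\epsilon\mu|\phi\rangle\langle\phi|+(1-\theta)(Y+Y^*), \]
where
\[ Y=\Pi^\perp W\Pi+\frac{1+\theta}2\,\big(\Pi W\Pi-\mu|\phi\rangle\langle\phi|\big). \]

We estimate $FWF$ block by block. Since $(1-\epsilon P^2)(1-\epsilon P'^2)=(1-\epsilon z)^2-2\epsilon\Delta$,
\begin{equation}\|FWF\|_1\le m\,\mathbb{E}\Big[1-\epsilon z-\frac{\epsilon\Delta}{1-\epsilon z}\Big].\label{FWF}\end{equation}

Next, $Y=Y\Pi$ and $Y\phi=0$, so $Y$ has rank at most $m-1$. Therefore
\begin{equation}2\|Y\|_1\le2\sqrt{m-1}\,\|Y\|_2\le(m-1)\theta\mu+\frac{\|Y\|_2^2}{\theta\mu}.\label{Y1}\end{equation}
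By convexity, $\|\Pi W\Pi\|_2^2\le\av{z^2}$. Similarly, $\|\Pi^\perp W\Pi\|_2^2=\|\Pi W\Pi^\perp\|_2^2$ is bounded both by $\av{(1-P^2)P'^2}$ and by $\av{P^2(1-P'^2)}$. It is thus bounded by their mean, $\av{z+\Delta-z^2}$. With $\omega=1-(1+\theta)^2/4\ge0$ we obtain
\begin{eqnarray}
\|Y\|_2^2&\le&\av{z+\Delta-\omega z^2}-(1-\omega)\mu^2\nonumber\\
&=&\mu(1-\mu)+(1-2\omega\mu)\av{z-\mu}+\av{\Delta-\omega(z-\mu)^2}.\label{Y2}
\end{eqnarray}

Put $K=m(1+\theta)\theta\mu$, and recall that $1-\mu=(m-1)\theta^2\mu$. Combining (\ref{FWF})--(\ref{Y2}) gives
\[ \|W\|_1\le m-(m-1)\mu(1-\theta)^2+\frac{1-\theta}{\theta\mu}\,\big(A\,\av{z-\mu}+\av{B}\big), \]
where
\[ A=1-2\omega\mu-K,\qquad B=\Delta\Big(1-\frac K{1-\epsilon z}\Big)-\omega(z-\mu)^2. \]
The quantity $m-(m-1)\mu(1-\theta)^2$ equals the right side of (\ref{goal}). Moreover $A=-\mu\,[\frac12+(m-1)\theta+\frac12\theta^2]<0$ and $\av{z-\mu}\ge0$. It remains to show that $B\le0$ pointwise.

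This is clear if $K\ge1-\epsilon z$. Otherwise $K<1$, which means $m\theta+\theta^2<1$. Then $\theta<\sqrt2-1$, so $\omega>1/2$, and
\[ K-\theta^2-2(1-\mu)=\mu\theta\,[m-(m-1)(\theta+\theta^3)]\ge0. \]
Write $y=1-z$. We have $K<1-\epsilon z\le y+\theta^2$, so $y>0$ and
\[ 0<1-\frac K{1-\epsilon z}\le\frac{y+\theta^2-K}{y+\theta^2}\le\frac{y-2(1-\mu)}y. \]
Finally, $|P-P'|\le1-PP'$ gives $\Delta\le y^2/2$. The first term of $B$ is therefore at most
\[ \frac12\,y\,(y-2(1-\mu))\le\frac12(z-\mu)^2. \]
Since $\omega>1/2$, we get $B\le0$. This proves (ii).

\section{The two largest eigenvalues of a witness}

Extending $W$ by zero, we may assume that the first factor is $\mathbb{C}^6$. Let $V:\mathbb{C}^2\to\mathbb{C}^6\otimes\mathbb{C}^n$ be an isometry with $VV^*=Q$. For $g\in\mathbb{C}^6$ put $E(g)=V^*(|g\rangle\langle g|\otimes\mathbf1)V$. Define Hermitian matrices $H_0,\dots,H_3$ by
\[ \langle g,H_kg\rangle=\mathrm{tr}(\Sigma_kE(g)), \]
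where $\Sigma_0=\mathbf1$ and $\Sigma_1,\Sigma_2,\Sigma_3$ are the Pauli matrices. Then $\mathrm{tr}H_0=2$, and $H_1,H_2,H_3$ are traceless.

For a unit vector $w\in\mathbb{R}^3$ let $H=\sum_{k=1}^3w_kH_k$. The map $w\mapsto(\mathrm{tr}H^3,\mathrm{tr}H^5)$ is odd, so it has a zero by the Borsuk--Ulam theorem. After a change of basis in $\mathbb{C}^2$ we may assume that this zero gives $H=H_1$. By Newton's identities, the characteristic polynomial of $H_1$ is then even. This is the only step that needs $m\le6$.

Thus $\mathbb{C}^6$ is an orthogonal sum of three planes, each spanned by orthonormal eigenvectors $\xi,\xi'$ of $H_1$ with opposite eigenvalues. In each plane choose a phase $\zeta$ for which $H_0$ has the same expectation in the two vectors $(\xi\pm\zeta\xi')/\sqrt2$. Let $\mathcal{H}_\pm$ be the span of the three vectors with the sign $\pm$. These two subspaces are orthogonal complements. On each of them the compression of $H_1$ is zero, and that of $H_0$ has trace one.

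For $k=2,3$, the compression of $H_k$ to $\mathcal{H}_\pm$ has trace $\pm r_k$ for some real $r_k$. Apply \cite{Fi} on $\mathcal{H}_\pm$ to the traceless compressions of $H_2\mp r_2H_0$ and $H_3\mp r_3H_0$. This produces orthonormal bases of $\mathcal{H}_\pm$ in which
\[ E(e_i)=\frac{c_i}2\,\big(\mathbf1\pm(r_2\Sigma_2+r_3\Sigma_3)\big),\qquad c_i\ge0,\qquad\sum_{e_i\in\mathcal{H}_\pm}c_i=1. \]
Positivity of $E(e_i)$ gives $r:=(r_2^2+r_3^2)^{1/2}\le1$.

The block $Q_{ij}$ has operator norm $\|E(e_i)^{1/2}E(e_j)^{1/2}\|$. This equals $\sqrt{c_ic_j}\,(1+r)/2$ if $e_i$ and $e_j$ lie in the same subspace, and $\sqrt{c_ic_j}\,\sqrt{1-r^2}/2$ otherwise. Put $X_\pm=\sum_{e_i\in\mathcal{H}_\pm}\sqrt{c_i}\,x_i$, so that $X_+^2+X_-^2\le1$. Lemma 1 now gives
\begin{eqnarray*}
\mathrm{tr}(QW)&\le&\frac{1+r}2\,(X_+^2+X_-^2)+\sqrt{1-r^2}\,X_+X_-\\
&\le&\frac{1+r+\sqrt{1-r^2}}2\le\frac{1+\sqrt2}2.
\end{eqnarray*}
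This proves (iv).

\end{document}
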